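\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}

\begin{document}

\title[Prime factors on one side of a line]{Asymptotic formulas for integers whose prime factors lie on one side of a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ford found the order of magnitude of the number of $n\le x$ with $k$ prime factors $p_1<\cdots<p_k$ for which the points $(j,\log\log p_j)$ all lie above, or all lie below, a given line. We prove asymptotic formulas throughout his ranges, and for $k$ as large as $(\log\log x)^{2-\eps}$. For points above the line, the formula persists almost down to the value of $x$ below which no such integers exist.
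\end{abstract}

\maketitle

\section{Introduction}

Let $p_1<\cdots<p_{\omega(n)}$ be the primes dividing $n$, and let $\log_2$, $\log_3$ denote iterated logarithms. Given $\a>0$ and a real number $\b$, consider the two systems
\begin{align}
\log_2 p_j&\ge \a j-\b \qquad (1\le j\le\omega(n)),\label{lower}\\
\log_2 p_j&\le \a j+\b \qquad (1\le j\le\omega(n)).\label{upper}
\end{align}
Among the $\pi_k(x)$ integers $n\le x$ with $\omega(n)=k$, let $N_k=N_k(x;\a,\b)$ be the number satisfying \eqref{lower} and $M_k=M_k(x;\a,\b)$ the number satisfying \eqref{upper}. We call their estimation problem N and problem M. Conditions like \eqref{lower} govern the count of integers with a divisor in a given interval \cite{Fdiv}. Throughout, $X=\log x$ and $L=\log_2x$.

Ford \cite{F} compared the numbers $(\log_2p_j)/L$ with uniform order statistics. Let $Q_n(u,v)$ be the probability that, for every $i$, the $i$th smallest of $n$ independent uniform points of $[0,1]$ is at least $(i-u)/v$. With $w=u+v-n$, he showed in \cite{Fsmir} that
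\be\label{FQ}
Q_n(u,v)=1-e^{-2uw/n}+O\Big(\frac{u+w}{n}\Big)\qquad(u,w>0).
\ee
The parameters attached to our problems are $v=L/\a$ and
\be\label{uw}
\begin{aligned}
u&=\b/\a, & w&=(L+\b)/\a-k+1 &&\text{(problem N)},\\
u&=k+(\b-L)/\a,\quad & w&=\b/\a+1 &&\text{(problem M)}.
\end{aligned}
\ee
Theorem 1 of \cite{F} states that $N_k\asymp_{\eps,A}\min(1,(u+1)w/k)\,\pi_k(x)$ when
\be\label{Fhyp}
k\le AL,\quad \b\ge0,\quad \a-\b\le A,\quad w\ge1+\eps,\quad e^{\a(w-1)}-e^{\a(w-2)}\ge1+\eps .
\ee
Theorem 2 of \cite{F} gives the order $\min(1,u(w+1)/k)\,\pi_k(x)$ for $M_k$, assuming $k\le AL$, $u\ge1$, $w\ge0$ and the necessary condition
\be\label{enough}
\pi(\exp\exp(\a j+\b))\ge j\qquad(1\le j\le k).
\ee
We know of no later improvement of these theorems. Related order of magnitude estimates are used by Schlitt \cite{Sch}.

An asymptotic formula cannot come from \eqref{FQ} alone. The error term there is as large as the main term when $u$ or $w$ is bounded. Also, uniform points describe neither the smallest nor the largest prime factors correctly. We use a separate model for each of these two ends. For $j\in\mathbb Z$ put $c_j=e^{b_j}$, where $b_j=\a j-\b$ in problem N and $b_j=\a j+\b$ in problem M. Call a number $t$ \emph{$j$-admissible} if $t\ge c_j$ in problem N, and if $t\le c_j$ in problem M. Let $z>0$.

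For the small primes we use a form of the Kubilius model \cite{Ku}. Select each prime $p$ independently with probability $z/(p-1+z)$, and list the selected primes as $q_1<q_2<\cdots$. For the large primes, in the spirit of Billingsley \cite{Bi}, let $Y_1>Y_2>\cdots$ have the Poisson--Dirichlet law with parameter $z$. Put
\begin{align*}
\Phi(z)&=\PP(\log q_j\text{ is $j$-admissible for all }j\ge1),\\
\Psi(z)&=\PP(XY_j\text{ is $(k+1-j)$-admissible for all }j\ge1).
\end{align*}
The function $\Phi$ depends only on $(\a,\b)$. The function $\Psi$ depends only on $(\a,w)$ in problem N, and only on $(\a,u)$ in problem M. In problem N let $F(z)=\Phi(z)$ for $\a z<1$ and $F(z)=\Psi(z)$ for $\a z>1$; in problem M interchange $\Phi$ and $\Psi$. The arithmetic replacements for $u$ and $w$ are
\be\label{UW}
U=\lim_{\theta\uparrow1}\frac{F(\theta/\a)}{2(1-\theta)},\qquad
W=\lim_{\theta\downarrow1}\frac{F(\theta/\a)}{2(\theta-1)}.
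\ee

In problem N put $\Delta=X-(c_1+\cdots+c_k)$, so that $N_k=0$ if $\Delta<0$. When $\Delta>0$, put
\[
a=\max(0,\a-\b),\qquad H=\log\Delta-a,\qquad m=\#\{1\le j\le k: c_j\le\Delta\}.
\]
Roughly, $m$ of the numbers $\log_2p_j$ are free to move, in an interval of length $H$. In problem M put $\Delta=X$, $a=0$, $H=L$ and $m=k$. In both problems let $\rho=m/H$ and
\[
\Pi(z)=\lambda(z)\frac{xX^{z-1}}{z^k}\cdot\frac{(zH)^me^{-zH}}{m!},\qquad
\lambda(z)=\frac1{\Gamma(z)}\prod_p\Big(1+\frac z{p-1}\Big)\Big(1-\frac1p\Big)^z .
\]

\begin{thm}\label{TN}
Let $0<\eps<1$ and $\eta=\eps/50$. Let $\a>0$ and $\b\in\mathbb R$. Suppose that $\Delta>0$, $H\ge(\log_3x)^{100/\eps}$ and $m_0(\eps)\le m\le H^{2-\eps}$, where $m_0(\eps)$ is sufficiently large. Then
\be\label{main}
N_k=\big(1+O_\eps(m^{-\eta/2})\big)\times
\begin{cases}
F(\rho)\,\Pi(\rho)&\text{if }|\a\rho-1|>m^{\eta-1/2},\\[2pt]
\big(1-e^{-2UW/m}\big)\,\Pi(1/\a)&\text{if }|\a\rho-1|\le m^{\eta-1/2}.
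\end{cases}
\ee
In the second case the limits \eqref{UW} exist, and are finite and positive.
\end{thm}

\begin{thm}\label{TM}
Let $\eps$ and $\eta$ be as above. In problem M assume \eqref{enough}, $u\ge0$ and $m_0(\eps)\le k\le L^{2-\eps}$. Then the conclusions of Theorem \ref{TN} hold with $M_k$ in place of $N_k$.
\end{thm}

For small $m$ the two models are not needed.

\begin{thm}\label{Tsmall}
Let $x$ be large.

{\rm(i)} In problem N suppose that $\Delta>0$, $H\ge(\log_3x)^8$ and $m\le H^{1/8}$. Let $n$ be the number of $j\in[1,k-1]$ with $b_j\le\log\Delta-\sqrt H$. Then
\[
N_k=\big(1+O(H^{-1/8})\big)\frac xX\,\frac{(\log\Delta)^n}{n!}\,Q_n\Big(u,\frac{\log\Delta}\a\Big)\,I,
\]
where $I$ is the integral of $\prod_{n<j<k}dr_j/(c_j+r_j)$ over $r_j\ge0$, $\sum r_j\le\Delta$, and $I=1$ if $n=k-1$.

{\rm(ii)} In problem M assume \eqref{enough}, $u\ge0$ and $1\le k\le L^{1/8}$. Then
\[
M_k=\big(1+O(L^{-1/8})\big)\frac xX\,\frac{L^{k-1}}{(k-1)!}\,Q_{k-1}\Big(u+\frac\delta\a,v\Big),\qquad
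\delta=\sum_{\log_2p\le b_1}\frac1{p-1}-b_1 .
\]
\end{thm}

{\bf Remarks.} Under \eqref{Fhyp} we have $c_1+\cdots+c_k\le X/(1+\eps)$, so $H=L+O(1)$ and $m=k+O(1)$. Hence Theorems \ref{TN}--\ref{Tsmall} give asymptotic formulas, saving a power of $L$, everywhere in the ranges of \cite{F}. In those ranges the factor $\Pi(\cdot)$ in \eqref{main} may be replaced by $\pi_k(x)$, by the Sathe--Selberg formula \cite[Ch.~II.6]{Te}
\be\label{SS}
\pi_k(x)=\lambda(k/L)\frac xX\frac{L^k}{k!}\big(1+O_A(1/L)\big)\qquad(1\le k\le AL).
\ee
We shall also see that if $H=L+O(1)$, then in the second case of \eqref{main}
\be\label{UWsize}
U=u+O\big((|u|+\sqrt k)k^{-\eta/2}\big),\qquad W=w+O\big((|w|+\sqrt k)k^{-\eta/2}\big).
\ee

None of the five conditions \eqref{Fhyp} is required in Theorem \ref{TN}. For example, fix $\a,\b$ and put $x_0=\exp(c_1+\cdots+c_k)$. Then $N_k=0$ for $x<x_0$, and \eqref{Fhyp} demands $x\ge x_0^{1+\eps}$. We need only $x\ge x_0\exp\exp((\log_3x)^{300})$. The exponent $2$ in the bound on $m$ is the limit for a main term of this shape. Indeed, letting $\b\to\infty$ recovers the main term of \eqref{SS}, which Hensley \cite{He} showed to be correct for $k=o((L/\log L)^2)$ and no further. We do not treat larger $m$, smaller $H$, or problem M with $u<0$, where \eqref{upper} restricts the largest prime factor.

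Theorem \ref{Tsmall}(ii) shows that the lower bound for $M_k$ in \cite{F} needs amending when $\a$ is large and $w$ is near $0$. If $k=3$ and $\a=-\b=L$, then $u=1$ and $w=0$, but $p_1=2$ is forced and $M_3\asymp\pi_3(x)/L$.

\medskip
Summing over $k$ gives an asymptotic form of Corollary 1 of \cite{F}. Let $\omega(n,t)$ count the primes $p\le t$ dividing $n$, and let $\erf(s)=2\pi^{-1/2}\int_0^se^{-t^2}dt$.

\begin{cor}\label{C1}
There are a constant $c>0$ and positive nondecreasing functions $E_1,E_2$, with $E_i(\b)\sim\b$ as $\b\to\infty$, such that uniformly for large $x$ and all $\b\ge0$ the sets
\begin{align*}
\mathcal S_1&=\{n\le x:\omega(n,t)\le\max(0,\log_2t+\b)\text{ for }2\le t\le x\},\\
\mathcal S_2&=\{n\le x:\omega(n,t)\ge\log_2t-\b\text{ for }2\le t\le x\}
\end{align*}
satisfy $\#\mathcal S_i=x\erf\big(E_i(\b)/\sqrt{2L}\big)\big(1+O(L^{-c})\big)$.
\end{cor}

\begin{proof}
Apart from $n=1$, the set $\mathcal S_1$ is counted by $\sum_kN_k(x;1,\b)$, and $\mathcal S_2$ by $\sum_{k\ge L-\b}M_k(x;1,\b-1)$. In the first sum put $E=E_1(\b)=U$ and $t=w$. In the second put $E=E_2(\b)=W$ and $t=u$. In both, $E$ is formed from $\Phi$, so it is a positive nondecreasing function of $\b$ alone. Only $t\ge-1$ contributes, and $|k-L|=|t-\b|+O(1)$. Taking $L=\b^2$ in \eqref{UWsize} gives $E\sim\b$.

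By monotonicity we may assume $\b\le\sqrt L\log L$. By the Hardy--Ramanujan inequality, the $k$ with $|k-L|>\sqrt L\log L$ contribute $O(x/L)$. For the other $k$, provided $t\ge3$, the second case of \eqref{main} applies with $\eps=1/2$ and $H=L+O(1)$. Below, $c$ denotes a small positive constant which may vary. By \eqref{UWsize}, $E=\b+O(L^{1/2-c})$ and $UW=E(t+O(L^{1/2-c}))$. Since $\lambda(1)=1$, the $k$th term is
\[
\frac x{\sqrt{2\pi L}}e^{-(t-E)^2/2L}\Big(1-e^{-2Et/L}+O(EL^{-1/2-c})\Big).
\]
On increasing $\b$ by $4$, we see that the terms with $-1\le t<3$ total $O(xL^{-1/2-c})$. The function $f(t)=e^{-(t-E)^2/2L}-e^{-(t+E)^2/2L}$ has total variation $O(E/\sqrt L)$. Hence
\[
\#\mathcal S_i=\frac x{\sqrt{2\pi L}}\int_0^\infty f(t)\,dt+O(xEL^{-1/2-c}).
\]
The main term equals $x\erf(E/\sqrt{2L})$, which is $\gg xE/(\sqrt L\log L)$.
\end{proof}

The next corollary shows what happens when the last condition in \eqref{Fhyp} fails.

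\begin{cor}\label{C2}
Fix $\a>0$, $\b$ and $A$. If $x\to\infty$ with $w\le A$ and $\Delta\ge\exp((\log_3x)^{300})$, then
\[
N_k\sim\frac{2UW}k\Big(\frac{\log_2x}{\log\Delta}\Big)^{3/2}\pi_k(x).
\]
If also $\Delta=o(X)$, then $\log W\sim-\frac1{2\a}\log^2(X/\Delta)$.
\end{cor}

\begin{proof}
Here $k=L/\a+O(1)$ and $m=H/\a+O(1)$, so \eqref{SS} and Stirling's formula give $\Pi(1/\a)\sim\sqrt{k/m}\,\pi_k(x)$. Also $UW\ll1$, as $W$ is nondecreasing in $w$. Now apply \eqref{main} with $\eps=1/2$. The last assertion is proved at the end of \S\ref{S5}.
\end{proof}

The link with order statistics is Ford's \cite{F}. Constants arising from the two ends of a conditioned walk also appear in the work of Green and Sawhney \cite{GS} on permutations with an invariant set of given size; we do not use their results. We divide the prime factors into three blocks. The middle block produces exactly a probability $Q_n$, which we estimate with small relative error in \S\ref{S2}. A contraction argument (Lemma \ref{LB}) shows that the largest primes are insensitive to the product of the others, even for small $\Delta$. The same decomposition, applied to $\Phi$ and $\Psi$, then identifies the main term.

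\section{Smirnov statistics with small relative error}\label{S2}

In this section $n\ge1$, $u\ge0$ and $v>0$ are arbitrary, subject to $w=u+v-n>0$. We put $\theta=n/v$ and fix $0<\eta\le1/50$. For $r\ge0$, let $\nu(r)$ be the number of independent uniform $[0,1]$ variables needed for their sum to exceed $r$, and let $g(r)=\frac12\EE\nu(r)$. By Wald's identity, $\max(r,\frac12)\le g(r)\le r+1$.

\begin{lem}\label{Lexact}
Let $u<n$, $\nu=\nu(u)$ and $D=\prod_{0\le i<\nu}\frac{n-i}{n-u}\ge0$. Then $\EE D=1$ and
\[
Q_n(u,v)=\EE\big[D\big(1-(1-w/v)^\nu\big)\big].
\]
Consequently $Q_n(u,v)\ge\min(1,w/v)$ for all $u\ge0$.
\end{lem}

\begin{proof}
We rearrange Pyke's formula (\cite{Py}; see \cite[Lemma 2.1]{Fsmir})
\[
1-Q_n(u,v)=\frac w{v^n}\sum_{u<j\le n}\binom nj(v+u-j)^{n-j-1}(j-u)^j .
\]
By Abel's identity, the right side becomes $1$ if the sum is taken over $0\le j\le n$. Hence $v^nQ_n(u,v)/n!$ is the coefficient of $z^n$ in
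\[
(1-z)e^{vz}\sum_{0\le j\le u}\frac{(z(j-u))^j}{j!}e^{z(u-j)}.
\]
Since $\PP(\nu>i)=\frac1{i!}\sum_{0\le j\le u}(-1)^j\binom ij(u-j)^i$, the displayed sum is $\sum_iz^i\PP(\nu>i)$, and the whole function is $e^{vz}(1-\EE z^\nu)$. Thus $Q_n(u,v)=1-\EE[D(1-w/v)^\nu]$. As $v\downarrow n-u$ the left side tends to $0$, so $\EE D=1$. The last claim follows because $\nu\ge1$, and $Q_n(u,v)=1$ for $u\ge n$.
\end{proof}

\begin{lem}\label{Lcrit}
If $n$ is large and $|\theta-1|\le2n^{\eta-1/2}$, then
\[
Q_n(u,v)=\big(1-e^{-2g(u)w/n}\big)\big(1+O(n^{-1/10})\big).
\]
\end{lem}

\begin{proof}
We have $w=u+O(n^{0.52})$. Suppose first that $u\le n^{0.55}$, and put $t=w/v\ll n^{-0.45}$. Hoeffding's inequality gives $\PP(|\nu-2u|\ge s)\ll\exp(-cs^2/(u+s))$ for $s\ge1$. In particular $\operatorname{Var}\nu\ll u+1$. When $|\nu-2u|\le n^{0.35}$,
\[
\log D=\frac{\nu(2u+1-\nu)}{2(n-u)}+O(n^{-0.35})\ll n^{-0.1}.
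\]
The complementary event has probability $O(\exp(-cn^{0.15}))$, while always $D\le\exp(O(n^{0.1}))$ and $t\le1-(1-t)^\nu\le\nu t$. So Lemma \ref{Lexact} yields
\[
Q_n(u,v)=\big(1-\EE(1-t)^\nu\big)\big(1+O(n^{-0.1})\big).
\]
By Taylor's theorem, $\EE(1-t)^\nu=(1-t)^{2g(u)}+O(t^2(u+1))$. Since $1-(1-t)^{2g(u)}\gg\min(1,t(u+1))$, this costs a relative error $O(t+t^2(u+1))=O(n^{-0.35})$. Finally $-\log(1-t)=(w/n)(1+O(n^{-0.45}))$. For $u>n^{0.55}$, both sides are $1+O(n^{-0.1})$ by monotonicity in $u$.
\end{proof}

Let $\zeta_1<\zeta_2<\cdots$ be a Poisson process of rate $\vartheta\ne1$ on $(0,\infty)$, with counting function $\mathcal N(t)$. We say that it \emph{survives from $r$} if, for all $h\ge1$,
\[
\zeta_h\ge h-r\quad(\text{when }\vartheta<1),\qquad\zeta_h\le r+h-1\quad(\text{when }\vartheta>1).
\]
Call this event $\mathcal E(r)$, and its probability $\phi_\vartheta(r)$. For $r\ge0$ it says that $r+\sigma(t-\mathcal N(t))\ge0$ for all $t$, where $\sigma$ is the sign of $1-\vartheta$. For such $r$,
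\be\label{phi}
\phi_\vartheta(r)=1-\EE\vartheta^{\nu(r)}\quad(\vartheta<1),\qquad
\phi_\vartheta(r)=1-e^{-\kappa r}\quad(\vartheta>1),
\ee
where $\kappa>0$ solves $\vartheta=\kappa/(1-e^{-\kappa})$. The first identity is the Pollaczek--Khinchine formula for unit claims \cite[Ch.~IV]{AA}. The second follows by stopping the martingale $e^{\kappa(t-\mathcal N(t))}$.

As $\kappa/(1-e^{-\kappa})$ is increasing and convex, on each side of $1$ the probability $\phi_\vartheta(r)$ is a nondecreasing concave function of $|\vartheta-1|$ which vanishes at $0$. So \emph{a relative change in $|\vartheta-1|$ causes at most the same relative change in $\phi_\vartheta(r)$}. Moreover
\be\label{philim}
\lim_{\vartheta\uparrow1}\frac{\phi_\vartheta(r)}{2(1-\vartheta)}=g(r),\qquad
\lim_{\vartheta\downarrow1}\frac{\phi_\vartheta(r)}{2(\vartheta-1)}=r,
\ee
and, since $\nu(r)\ge\max(1,r)$ and $\kappa\ge\vartheta-1$,
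\be\label{philow}
\phi_\vartheta(r)\ge\max\big(1-\vartheta,\;1-e^{-|\vartheta-1|r}\big).
\ee

\begin{lem}\label{Lnon}
If $n$ is large in terms of $\eta$ and $|\theta-1|\ge\frac12n^{\eta-1/2}$, then
\[
Q_n(u,v)=\phi_\theta(\min(u,w))\big(1+O(n^{-\eta/2})\big).
\]
\end{lem}

\begin{proof}
Put $r=\min(u,w)$ and $\tau=n^{\eta-1/2}$. Let $\sigma$ be the sign of $1-\theta$, which is also the sign of $w-u$. Let $q(N)$ be the probability that $r+\sigma(t-\mathcal N(t))\ge0$ on $[0,v]$, given $\mathcal N(v)=N$. It does not depend on the rate, and it is nondecreasing in $\sigma(n-N)$. Also $q(n)=Q_n(u,v)$; for $\sigma=-1$, reflect the interval. If $1-\vartheta$ has sign $\sigma$, the Markov property gives
\[
\phi_\vartheta(r)=\EE\big[q(N)\phi_\vartheta(r+\sigma(v-N))\big],
\]
where $N$ is Poisson with mean $\vartheta v$. We use the rates $\vartheta_\pm=\theta(1\pm\sigma n^{(\eta-1)/2})$. For both, $\phi_{\vartheta_\pm}(r)=\phi_\theta(r)(1+O(n^{-\eta/2}))$.

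With rate $\vartheta_-$ we have $\sigma(n-N)\ge0$ outside an event of probability $O(e^{-cn^\eta})$, and then $r+\sigma(v-N)\ge|v-n|\gg\tau n$. By \eqref{philow}, $\phi_{\vartheta_-}(r)\ge q(n)(1-O(e^{-cn^\eta}))$.

With rate $\vartheta_+$ we have $\phi_{\vartheta_+}(r)\le q(n)+\EE[q(N);\,\sigma(n-N)>0]$. If $\sigma=1$, the last term is $O(e^{-cn^\eta})$, whereas $\phi_{\vartheta_+}(r)\gg\tau$. If $\sigma=-1$, there must be a point in $[0,r]$, so $q(N)\le\min(1,Nr/v)$ for $N\ge1$. The last term is then $O(e^{-cn^\eta}\min(1,\theta r))$, whereas $\phi_{\vartheta_+}(r)\gg\tau\min(1,\theta r)$ by \eqref{philow}.
\end{proof}

\section{Three blocks of primes}\label{S3}

Assume the hypotheses of one of Theorems \ref{TN}--\ref{Tsmall}. Then $H$ is large and $H\le L$. Also $k\le L^2$. This is clear if $k=m$. Otherwise $\a m\ge H$ and $\a(k-m-1)\le L-H$, whence $k\le1+Lm/H\le L^2$.

Let $T$ be a parameter with $(\log L)^2\le T\le\sqrt H$. Choose
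\[
s_1\in[a+T,a+T+1],\qquad s_2\in[\log\Delta-T-1,\log\Delta-T],
\]
each at distance at least $\frac12\min(1,\a)$ from every $b_h$. Put $y=\exp\exp s_1$, $Z=e^{s_2}$ and $\ell=s_2-s_1=H+O(T)$. Note that $Z/\Delta\le e^{-T}$, which is smaller than any fixed power of $1/L$.

The blocks are $p\le y$, $y<p\le e^Z$ and $p>e^Z$. For $i\ge0$ and $j\ge1$ put
\[
A_i=\sum_{p_1<\cdots<p_i\le y}\ \prod_{h=1}^i\frac1{p_h-1},\qquad
B_j(t)=\int_{\substack{t_1\ge\cdots\ge t_j>Z\\t_1+\cdots+t_j=t}}\frac{dt_2\cdots dt_j}{t_1t_2\cdots t_j},
\]
where each $\log p_h$ is required to be $h$-admissible and each $t_h$ to be $(k+1-h)$-admissible. Thus $A_0=1$ and $B_1(X)=1/X$; in problem M this uses $u\ge0$, which says that $c_k\ge X$. For $n=k-i-j\ge0$, let $V_{i,j}$ be the volume of the set of $s_1\le\xi_1\le\cdots\le\xi_n\le s_2$ for which each $e^{\xi_h}$ is $(i+h)$-admissible, with $V_{i,j}=1$ if $n=0$. The product $A_iB_j(X)V_{i,j}$ vanishes unless $i\ge i_0$ and $j\ge j_0$, where
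\[
\begin{aligned}
i_0&=0,& j_0&=\max(1,\#\{h\le k:b_h>s_2\})&&\text{(problem N)},\\
i_0&=\#\{h\ge1:b_h<s_1\},\quad& j_0&=1&&\text{(problem M)}.
\end{aligned}
\]

\begin{lem}\label{LB}
For real $s\ge0$ and integers $t\ge0$,
\begin{gather}
B_j(X-s)\le(1+s/Z)B_j(X)\qquad(j\ge1),\label{B1}\\
|B_j(X-s)-B_j(X)|\le e^{-T/2}(1+s/Z)^2B_j(X)\qquad(1\le j\le k),\label{B2}\\
A_{i_0+t}\le\frac{(2T)^t}{t!}A_{i_0},\qquad B_{j_0+t}(X)\le(1+t)\frac{(2T)^t}{t!}B_{j_0}(X).\label{tails}
\end{gather}
Moreover $A_{i_0}B_{j_0}(X)\ge e^{-L^4}$.
\end{lem}

\begin{proof}
Adding $s$ to $t_1$ maps the domain of $B_j(X-s)$ into that of $B_j(X)$, and divides the integrand by $1+s/t_1$. As $t_1>Z$, this gives \eqref{B1}. If $s\le X/2$ then $s/t_1\le2js/X$, and otherwise $s/t_1\le2(Z/X)(s/Z)^2$. This proves the upper bound for $B_j(X-s)$ in \eqref{B2}.

For the lower bound let $t_h^*=\max(Z,c_{k+1-h})$ in problem N and $t_h^*=Z$ in problem M. Then $\Delta^*=X-\sum_{h\le j}t_h^*\ge\Delta-kZ\ge\Delta/2$. For $s<\Delta^*$, contract towards $(t_h^*)$ with ratio $1-s/\Delta^*$. This maps the domain of $B_j(X)$ into that of $B_j(X-s)$, and increases the integrand. Hence
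\[
B_j(X-s)\ge(1-s/\Delta^*)^{j-1}B_j(X)\ge(1-2js/\Delta)B_j(X).
\]
The resulting bound is trivial for $s\ge\Delta^*$, and \eqref{B2} follows.

The primes occurring in $A_i$ satisfy $\sum1/(p-1)\le s_1-a+O(1)\le2T$, which gives the first part of \eqref{tails}. In $B_{j_0+t}(X)$, the sum $s$ of the last $t$ variables is at most $\Delta+kZ\le2\Delta$, and at most $t\cdot t_1$. Add $s$ to $t_1$ as before, and use $\log(2\Delta/Z)\le2T$ to obtain the second part.

In problem M, \eqref{enough} shows that the first $i_0$ primes contribute to $A_{i_0}$, and $B_1(X)=1/X$. In problem N, the domain of $B_j(X)$ contains every $(t_h^*+r_h)$ with $r_1\ge\cdots\ge r_j>0$ and $\sum r_h=\Delta^*$. Its measure is therefore at least $(\Delta/2)^{j-1}/j!^2$, and the integrand is at least $X^{-j}$. Since $k\le L^2$, the last claim follows.
\end{proof}

\begin{lem}\label{Lblocks}
The number $N_k$, respectively $M_k$, equals
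\be\label{blocks}
\big(1+O(1/L)\big)\,x\sum_{\substack{i\ge i_0,\ j\ge j_0\\i+j\le k}}A_iB_j(X)V_{i,j}+O\big(xe^{-L^{10}}\big).
\ee
\end{lem}

\begin{proof}
Discard the $O(xy^{-1/2})$ integers divisible by a prime power $p^f>y$ with $f\ge2$. Each remaining integer has the form $dp_{i+1}\cdots p_k$. Here $y<p_{i+1}<\cdots<p_k$, while $d$ is composed of $i$ primes $\le y$ and $\log d\le k\log y\le Z$.

Replace the sums over $p_{i+1},\dots,p_k$, one at a time, by integrals against $dp/\log p$. When $d$ and the other variables are fixed, with product $P$, the current variable runs over a subinterval of $(y,x/P]$. The prime number theorem gives an error $O((x/P)e^{-c\sqrt{\log y}})$. The total error is $\ll xX(2L)^{k+4}\exp(-ce^{T/2})$, which is acceptable.

Now use the variables $t=\log p$, with measure $e^tdt/t$, and let $j$ be the number of them exceeding $Z$. If $j=0$, the product of $d$ and all the $e^t$ is at most $e^{(k+1)Z}\le\sqrt x$, and the contribution is negligible. If $j\ge1$, let $S$ be the sum of the $t\le Z$. The integral over the $j$ largest variables is
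\[
\frac xd\,e^{-S}\int_0^\infty e^{-s}B_j(X-\log d-S-s)\,ds .
\]
The range $s>Z$ contributes acceptably, since $B_j(t)\le L^{j-1}$ for $t\le X$. For $s\le Z$ we have $\log d+S+s\le(k+2)Z$, so by \eqref{B2} the value of $B_j$ is $B_j(X)(1+O(1/L))$. The factor $e^{-S}$ cancels the exponentials of the variables $t\le Z$, whose integral is then $V_{i,j}$. Finally, the sum of $1/d$ becomes $A_i$ when we restore the discarded $d$. Their reciprocal sum is $O(y^{-1/2}\log y)$, which is again acceptable.
\end{proof}

The distances from the line at the two cuts are measured by
\[
\begin{aligned}
r_i&=(s_1-b_i)/\a,& r'_j&=(s_2-b_{k-j})/\a&&\text{(problem N)},\\
r_i&=(b_{i+1}-s_1)/\a,\quad& r'_j&=(b_{k+1-j}-s_2)/\a&&\text{(problem M)}.
\end{aligned}
\]
Write $(u',w')=(r_i,r'_j)$ in problem N and $(u',w')=(r'_j,r_i)$ in problem M. Let $(u_0,w_0)$ be this pair at $(i_0,j_0)$. Raising the relevant index by one lowers $u'$, or raises $w'$, by one. In every nonzero term of \eqref{blocks} we have $u'\ge0$ and $w'\ge w_0\ge\frac12\min(1,1/\a)$. Rescaling $[s_1,s_2]$, and reflecting it in problem M, gives
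\be\label{VQ}
V_{i,j}=\frac{\ell^n}{n!}Q_n(u',v'),\qquad n=k-i-j,\quad v'=\ell/\a,\quad u'+v'-n=w'.
\ee

Put $n_0=k-i_0-j_0$, so that $n_0\le m$ and $n_0/\ell\le2\rho$. By \eqref{tails}, for $t\ge0$,
\be\label{far}
\sum_{i+j=i_0+j_0+t}A_iB_j(X)V_{i,j}\le(1+t)\frac{(8\rho T)^t}{t!}\,A_{i_0}B_{j_0}(X)\frac{\ell^{n_0}}{n_0!}.
\ee
We shall always have $Q_{n_0}(u_0,v')\gg H^{-3}$. By the last part of Lemma \ref{LB}, the term $O(xe^{-L^{10}})$ in \eqref{blocks} can then be dropped.

\section{The smallest and largest prime factors}\label{S4}

In this section and the next we assume the hypotheses of Theorem \ref{TN} or \ref{TM}, and take
\[
T=H^\eta,\qquad R=m^{1/2-4\eta},\qquad\tau=m^{\eta-1/2}.
\]
Implied constants may depend on $\eps$. From $m\le H^{2-\eps}$ we get $1/H\le\rho\le H$ and $\rho T\le RH^{-\eta}\le Rm^{-\eta/2}$. As $m$ is large, it follows that
\be\label{tailsum}
\sum_{t>R}(1+t)^2\frac{(8\rho T)^t}{t!}\le H^{-20}.
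\ee
We also have
\be\label{n0}
m-R\le n_0\le m.
\ee
Indeed, $m-n_0$ exceeds by at most $1$ the number of $h\in[1,k]$ with $s_2<b_h\le\log\Delta$ (problem N) or $-1<b_h<s_1$ (problem M). If there is such an $h$, then $\a m\ge H/2$, so there are at most $1+2\rho(T+2)$ of them.

Call $i$ and $j$ \emph{central} if $0\le i-i_0\le R$ and $0\le j-j_0\le R$ respectively. For $\rho/2\le z\le2\rho$ put
\[
\mu_i=z^iA_i\prod_{p\le y}\Big(1+\frac z{p-1}\Big)^{-1},\qquad
\mu'_j=\Gamma(z)e^{\gamma z}(Z/X)^zz^jXB_j(X),
\]
where $\gamma$ is Euler's constant. Using central indices only, form one measure with masses $\mu_i$ at the points $r_i$, and another with masses $\mu'_j$ at the points $r'_j$. Let $\mu^+$ be the one carried by the values of $u'$, and $\mu^-$ the one carried by the values of $w'$.

\begin{lem}\label{Lmodels}
Let $\rho/2\le z\le2\rho$.

{\rm(i)} If $\a z\ne1$, then $F(z)=(1+O(1/H))\int\phi_{\a z}\,d\mu^\pm$, the sign being that of $1-\a z$.

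{\rm(ii)} Both measures have mass $O(1)$. The mass of $\mu^-$ is $1+O(m^{-\eta/2})$ if $w_0\ge3R$. The same holds for $\mu^+$ if $u_0\ge3R$ and $\a\rho\ge1/2$.
\end{lem}

\begin{proof}
Write $\vartheta=\a z$ and $\phi=\phi_\vartheta$. We first record three facts, valid for $r\ge0$ if $\vartheta<1$ and for $r\ge w_0$ if $\vartheta>1$. In the latter case $\vartheta r\ge1/(4H)$, and
\be\label{grow}
\phi(r+t)\ll H(1+t)\phi(r)\qquad(\vartheta>1,\ t\ge0).
\ee
For $\vartheta\le2$ this follows from concavity in $r$, and for $\vartheta>2$ from \eqref{philow}. Next,
\be\label{shift}
\phi(r\pm\delta/\a)=\phi(r)\big(1+O(H^2\delta)\big)\qquad(0\le\delta\le H^{-3}).
\ee
For $\vartheta>1$ use concavity and $\a r\gg H^{-2}$. For $\vartheta<1$, requiring $(0,\delta/\a]$ to be empty shows that $\phi(s)\ge e^{-z\delta}\phi(s+\delta/\a)$ for every real $s$. Finally, let $G$ be the sum of a nonnegative function over the points of the process, or over its pairs of distinct points. Then
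\be\label{mecke}
\EE[G;\,\mathcal E(r)]\ll H\phi(r)\,\EE G .
\ee
To see this, suppose that a configuration with at most two added points survives from $r$. Then the configuration itself survives from $r$ if $\vartheta<1$, and from $r+2$ if $\vartheta>1$. Now apply the Mecke formula \cite[Ch.~4]{LP} and \eqref{grow}.

\emph{Proof of (i) when $F(z)=\Phi(z)$.} The number $\mu_i$ is the probability that exactly $i$ primes $\le y$ are selected and that they satisfy their inequalities. Starting at $s_1$, lay down consecutive intervals $I_p$ of length $1/(p-1)$ for the primes $p>y$. By Mertens' theorem, each point of $I_p$ is within $\delta=O(e^{-T})$ of $\log_2p$. Take a Poisson process of rate $z$ on $(s_1,\infty)$, and let $G$ count the pairs of points lying in a common $I_p$. Then $\EE G\ll z^2/y$. Given $G=0$, the intervals are occupied independently with probabilities $z/(p-1+z)$, so they represent the selected primes $p>y$.

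The map $\xi\mapsto(\xi-s_1)/\a$ gives a process of rate $\vartheta$. When $G=0$, the inequalities for $q_{i+1},q_{i+2},\dots$ follow from $\mathcal E(r_i-\delta/\a)$ and imply $\mathcal E(r_i+\delta/\a)$. They are impossible if $i<i_0$. By \eqref{shift} and \eqref{mecke},
\[
\Phi(z)=\big(1+O(1/H)\big)\sum_{i\ge i_0}\mu_i\phi(r_i).
\]
We have $\phi(r_i)\ll H(1+i-i_0)\phi(r_{i_0})$, by \eqref{grow} or by monotonicity. Hence \eqref{tails} and \eqref{tailsum} allow us to drop the noncentral terms.

\emph{Proof of (i) when $F(z)=\Psi(z)$.} Let $\mathcal P$ be a Poisson process of intensity $z\,dt/t$ on $(0,X]$, and let $\Sigma$ be the sum of its points. By \cite{ABT}, the set $\{XY_j\}$ has the law of $\mathcal P$ conditioned on $\Sigma=X$, and the density of $\Sigma$ at $X$ is $e^{-\gamma z}/(\Gamma(z)X)$. Solving for the largest point, we get for any event $\mathcal A$
\[
\PP(\{XY_j\}\in\mathcal A)=z\Gamma(z)e^{\gamma z}\,
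\EE\Big[\frac X{X-\Sigma};\ X-\Sigma>\max\mathcal P,\ \mathcal P\cup\{X-\Sigma\}\in\mathcal A\Big].
\]
Let $S=\sum t$ and $S'=\sum\sqrt{t/Z}$, both sums running over $t\in\mathcal P\cap(0,Z]$. Then $S/Z\le S'$ and $\EE(1+S')^2\ll H^2$. The map $t\mapsto(s_2-\log t)/\a$ turns these points into a process of rate $\vartheta$, to which $\mathcal E$ now refers. Integrate out the points of $\mathcal P$ above $Z$. The part of $\Psi(z)$ with exactly $j\ge1$ of the $XY_h$ above $Z$ is then
\be\label{PDj}
\Gamma(z)e^{\gamma z}(Z/X)^zz^jX\;\EE\big[B_j(X-S);\,\mathcal E(r'_j)\big].
\ee
This vanishes for $j<j_0$. For central $j$ it is $\mu'_j\phi(r'_j)(1+O(H^3e^{-T/2}))$, by \eqref{B2} and \eqref{mecke}. For larger $j$, \eqref{B1}, \eqref{mecke} and \eqref{grow} bound it by $O(H^4(1+j-j_0)\mu'_j\phi(r'_{j_0}))$. These terms are negligible by \eqref{tails} and \eqref{tailsum}.

There remains the part with $XY_1\le Z$, which can occur only if $j_0=1$. There $X-S$ is the largest point, so $X/2\le S\le S'\sqrt{Z(X-S)}$, and hence $X/(X-S)\le4(Z/X)S'^2$. By \eqref{mecke}, this part is $O(H^3e^{-T}\mu'_1\phi(r'_1))$. This proves (i).

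\emph{Proof of (ii).} Omit the event $\mathcal E(r'_j)$ from \eqref{PDj}. We find that for central $j$, up to a factor $1+O(1/H)$, $\mu'_j$ is the probability that exactly $j$ of the $XY_h$ exceed $Z$ and that these satisfy their inequalities. Hence both masses are $O(1)$.

We claim that under either further hypothesis, the inequalities in the block concerned are vacuous for central indices. If $w_0>1$, then $c_k<Z$ in problem N, so that $j_0=1$ and $\Delta\ge X/2$; and $b_1>s_1$ in problem M, so that $i_0=0$. Now let $u_0\ge3R$ and $\a\rho\ge1/2$, so that $2\a R\ge TH^\eta$. In problem N we get $b_i\le s_1-2\a R\le a-1$ for $i\le R$. This forces $a=0$ and $b_i<\log_22$. In problem M we get $b_{k+1-j}\ge s_2+2\a R\ge L$ for $j\le R+1$. This proves the claim.

It remains to bound the probability that the number of points in the block is not central. For the first block $a=0$, and the expected number is $O(\rho T)$. The $Y_h$ have intensity $zt^{-1}(1-t)^{z-1}$ on $(0,1)$. So for the last block, where $\Delta\ge X/2$, the expected number is $O(1+\rho T)$. The probability that this block is empty is at most $\EE\sum_{Y_h\le Z/X}Y_h\ll zZ/X$. Markov's inequality completes the proof.
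\end{proof}

\section{Proof of Theorems \ref{TN} and \ref{TM}}\label{S5}

Put $\theta=\a\rho$. Take $z=\rho$ if $|\theta-1|>\tau$, and $z=1/\a$ otherwise. In both cases $z=\rho(1+O(\tau))$. Mertens' theorem gives
\[
\prod_{p\le y}\Big(1+\frac z{p-1}\Big)=\Gamma(z)\lambda(z)e^{\gamma z+zs_1}\big(1+O(1/H)\big).
\]
Therefore, with $n=k-i-j$,
\[
xA_iB_j(X)\frac{\ell^n}{n!}=\lambda(z)\frac{xX^{z-1}}{z^k}\cdot\frac{(z\ell)^ne^{-z\ell}}{n!}\,\mu_i\mu'_j\big(1+O(1/H)\big).
\]
For central $i,j$ we have $0\le m-n\le3R$ by \eqref{n0}, and $\rho(H-\ell)\ll R$. Hence
\[
\frac{(z\ell)^ne^{-z\ell}/n!}{(zH)^me^{-zH}/m!}
=e^{z(H-\ell)}\Big(\frac\ell H\Big)^m\prod_{n<h\le m}\frac h{z\ell}=1+O(\tau R)=1+O(m^{-3\eta}).
\]
We check below that $Q_{n_0}(u_0,v')\gg H^{-3}$. By \eqref{far} and \eqref{tailsum}, the noncentral terms of \eqref{blocks} are then negligible. By \eqref{VQ}, $N_k$ or $M_k$ equals
\be\label{J}
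\Pi(z)\,\mathcal J\,\big(1+O(m^{-3\eta})\big),\qquad
\mathcal J=\iint Q_n(u',v')\,d\mu^+(u')\,d\mu^-(w').
\ee
In this integral $n=u'+v'-w'$ and $n/v'=\theta(1+O(\tau m^{-5\eta}))$.

\emph{The case $\theta<1-\tau$.} By Lemma \ref{Lnon} and the remark before \eqref{philim},
\[
Q_n(u',v')=\phi_\theta(u')\big(1+O(m^{-\eta/2})\big).
\]
By \eqref{philow} this is $\gg\tau\ge1/H$. Also $w_0\ge v'-n_0\gg\tau m$, so $w_0\ge3R$. Lemma \ref{Lmodels} gives $\mathcal J=F(\rho)(1+O(m^{-\eta/2}))$.

\emph{The case $\theta>1+\tau$.} Now $Q_n(u',v')=\phi_\theta(w')(1+O(m^{-\eta/2}))$, which is $\gg\tau\min(1,\theta w_0)\gg H^{-2}$. Also $u_0\ge n_0-v'\gg\tau m$. Lemma \ref{Lmodels} again gives $\mathcal J=F(\rho)(1+O(m^{-\eta/2}))$.

\emph{The case $|\theta-1|\le\tau$.} By Lemma \ref{Lcrit},
\[
Q_n(u',v')=\big(1-e^{-2g(u')w'/m}\big)\big(1+O(m^{-1/10})\big),
\]
which is $\gg\min(1,w_0/m)\gg H^{-3}$. Put
\[
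U'=\int g(u')\,d\mu^+(u'),\qquad W'=\int w'\,d\mu^-(w').
\]
Both are positive, by Lemma \ref{LB}. We have $|u_0-w_0|=|v'-n_0|\ll m^{1/2+\eta}$. If $\min(u_0,w_0)\le m^{1/2-2\eta}$, then $g(u')w'/m\ll m^{-\eta}$ throughout the integral. In that case $\mathcal J=(2U'W'/m)(1+O(m^{-\eta}))$ and $U'W'/m\ll m^{-\eta}$. Otherwise, both measures have mass $1+O(m^{-\eta/2})$, while $g(u')/u_0$ and $w'/w_0$ are $1+O(m^{-2\eta})$. In either case
\be\label{Jcrit}
\mathcal J=\big(1-e^{-2U'W'/m}\big)\big(1+O(m^{-\eta/2})\big).
\ee

Let $z\to1/\a$ in Lemma \ref{Lmodels}(i), where the integral is a finite sum, and use \eqref{philim}. The upper and lower limits of the first quotient in \eqref{UW} are both $U'(1+O(1/H))$. Those of the second are both $W'(1+O(1/H))$.

To see that the limits exist, replace $(k,L)$ by $(k+t,L+\a t)$, where $t$ is an integer tending to infinity. This leaves $F$ unchanged. In problem N the ratio $\Delta/X$ tends to a positive limit, because for the original parameters
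\[
\sum_{h\le0}c_h\le c_1/\a\le2\rho e^{-H}\Delta<\Delta .
\]
In problem M, \eqref{enough} persists because $b_j\ge L$ and $j\le2b_j^2$ for $j>k$. Thus $H=\a t+O(1)$ and $m=t+O(1)$, with constants depending on the original parameters. For large $t$ the hypotheses of the theorem and of the present case hold, and $H\to\infty$. So the upper and lower limits coincide. Returning to the original parameters, we have
\be\label{UU}
U=U'\big(1+O(1/H)\big),\qquad W=W'\big(1+O(1/H)\big).
\ee
With \eqref{J} and \eqref{Jcrit}, this proves both theorems. \qed

\medskip
\emph{Proof of \eqref{UWsize}.} If $H=L+O(1)$, then $a=O(1)$ and $k-m\le X/\Delta=O(1)$. Since $1/\a\le2\rho$, \eqref{uw} and \eqref{n0} give $u_0=u+O(R)$ and $w_0=w+O(R)$. If $u_0\ge3R$, Lemma \ref{Lmodels}(ii) gives $U'=(u+O(R))(1+O(m^{-\eta/2}))$. Otherwise $U'$ and $u$ are both $O(R)$. The same argument applies to $W'$, and \eqref{UU} completes the proof. \qed

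\medskip
\emph{End of the proof of Corollary \ref{C2}.} Let $K=\log(X/\Delta)\to\infty$. If $H>K$, make the above substitution with $t\le0$ so that $L=2K+O(1)$. This preserves $W$ and changes $K$ by $o(1)$. We may therefore assume $H\ll K$. Then $T\ll\sqrt K$, $j_0=K/\a+O(T)$ and $w_0\asymp1$. By \eqref{UU} and \eqref{tails},
\[
W=\mu'_{j_0}e^{O(T)}=XB_{j_0}(X)e^{O(K)}.
\]
On the domain of $B_{j_0}(X)$ we have $0\le t_h-c_{k+1-h}\le2\Delta$. Its measure thus lies between $(\Delta/2)^{j_0-1}/j_0!^2$ and $(2\Delta)^{j_0-1}$. Moreover $\log(t_h/\Delta)=K-\a h+O(1)$ for $h\le K/\a$, and $\log(t_h/\Delta)=O(T)$ for the other $O(T)$ values of $h$. Summing over $h$ gives $\log W=-K^2/(2\a)+O(K\log K)$. \qed

\section{Proof of Theorem \ref{Tsmall}}

The case $k=1$ is the prime number theorem, so let $k\ge2$. We shall choose $T\in\{H^{1/4},H^{1/2}\}$ so that
\be\label{gap}
\a w_0\gg TH^{1/4}.
\ee
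Then $Q_{n_0}(u_0,v')\gg TH^{-3/4}$ by Lemma \ref{Lexact}, where we read $Q_0=1$. Since $\rho\le H^{-7/8}$, this gives
\be\label{small}
\rho T\,\ell^{n_0}/n_0!\ll H^{-1/8}V_{i_0,j_0}.
\ee
By \eqref{blocks} and \eqref{far}, $N_k$ or $M_k$ then equals
\be\label{oneterm}
xA_{i_0}B_{j_0}(X)V_{i_0,j_0}\big(1+O(H^{-1/8})\big).
\ee

(i) We have $1\le n\le m$. If $n<k-1$, then $b_{n+1}>\log\Delta-\sqrt H$, so $\a\ge H/(2n)\ge\frac12H^{7/8}$. Take $T=H^{1/2}$ if $b_n\le\log\Delta-H^{3/4}$, and $T=H^{1/4}$ otherwise. In both cases $s_2-b_n\gg TH^{1/4}$, and $b_{n+1}>s_2$ if $n<k-1$. Hence $j_0=k-n$, $n_0=n$, and \eqref{gap} holds.

The quantity $(\log\Delta)^nQ_n(u,(\log\Delta)/\a)/n!$ is the volume of the set of $a\le\xi_1\le\cdots\le\xi_n\le\log\Delta$ with $\xi_h\ge b_h$ for all $h$. It exceeds $V_{0,j_0}$ by at most $(H^n-\ell^n)/n!\ll\rho T\ell^n/n!$, which is acceptable by \eqref{small}.

It remains to evaluate $B_{j_0}(X)$, which is $1/X$ if $n=k-1$. Otherwise write the variables as $c_j+r_j$ for $n<j\le k$, where $r_j\ge0$ and
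\[
\sum_jr_j=\Delta'=\Delta+c_1+\cdots+c_n=\Delta\big(1+O(me^{-\sqrt H})\big).
\]
As $c_{n+1}\ge\Delta e^{-\sqrt H}$ and $\a\ge\frac12H^{7/8}$, the variables are automatically ordered, and the largest is $X(1+O(e^{-\a/2}))$. By scaling, replacing $\Delta'$ by $\Delta$ changes the integral over the others by a factor at most $(\Delta'/\Delta)^k=1+O(1/H)$. Thus $B_{j_0}(X)=(I/X)(1+O(1/H))$, and (i) follows from \eqref{oneterm}.

(ii) If $b_1\ge L^{1/2}$, take $T=L^{1/4}$. Then $i_0=0$ and $\a w_0=b_1-s_1\gg L^{1/2}$. Otherwise take $T=L^{1/2}$. Since $b_k\ge L$, we now have $\a\ge\frac12L^{7/8}$. So $i_0=1$, $A_1=b_1+\delta$ and $\a w_0=b_2-s_1\gg L^{7/8}$. In both cases \eqref{gap} holds, and $B_{j_0}(X)=1/X$.

By Mertens' theorem $\delta=O(1)$. After a reflection and a translation, the quantity $L^{k-1}Q_{k-1}(u+\delta/\a,v)/(k-1)!$ is the volume of
\[
\{-\delta\le\xi_1\le\cdots\le\xi_{k-1}\le L-\delta:\ \xi_h\le b_h\text{ for all }h\}.
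\]
The part of this set where $\xi_h\in[s_1,s_2]$ for all $h>i_0$ has volume $A_{i_0}V_{i_0,1}$. The rest has volume at most $A_{i_0}(L^{n_0}-\ell^{n_0})/n_0!$, which is acceptable by \eqref{small}. Now (ii) follows from \eqref{oneterm}. \qed

\begin{thebibliography}{99}

\bibitem{ABT} R. Arratia, A. D. Barbour and S. Tavar\'e, \emph{The Poisson--Dirichlet distribution and the scale-invariant Poisson process}, Combin. Probab. Comput. \textbf{8} (1999), 407--416.

\bibitem{AA} S. Asmussen and H. Albrecher, \emph{Ruin probabilities}, 2nd ed., World Scientific, 2010.

\bibitem{Bi} P. Billingsley, \emph{On the distribution of large prime divisors}, Period. Math. Hungar. \textbf{2} (1972), 283--289.

\bibitem{F} K. Ford, \emph{Generalized Smirnov statistics and the distribution of prime factors}, Funct. Approx. Comment. Math. \textbf{37} (2007), 119--129.

\bibitem{Fdiv} K. Ford, \emph{The distribution of integers with a divisor in a given interval}, Ann. of Math. (2) \textbf{168} (2008), 367--433.

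\bibitem{Fsmir} K. Ford, \emph{Sharp probability estimates for generalized Smirnov statistics}, Monatsh. Math. \textbf{153} (2008), 205--216.

\bibitem{GS} B. Green and M. Sawhney, \emph{The proportion of permutations fixing a $k$-set}, arXiv:2604.28116.

\bibitem{He} D. Hensley, \emph{The distribution of round numbers}, Proc. London Math. Soc. (3) \textbf{54} (1987), 412--444.

\bibitem{Ku} J. Kubilius, \emph{Probabilistic methods in the theory of numbers}, Amer. Math. Soc., 1964.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson process}, Cambridge Univ. Press, 2017.

\bibitem{Py} R. Pyke, \emph{The supremum and infimum of the Poisson process}, Ann. Math. Statist. \textbf{30} (1959), 568--576.

\bibitem{Sch} J. Schlitt, \emph{Multiplication tables for integers with restricted prime factors}, arXiv:2603.19212.

\bibitem{Te} G. Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, 3rd ed., Amer. Math. Soc., 2015.

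\end{thebibliography}

\end{document}
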